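\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\sect}[1]{\par\bigskip\noindent\refstepcounter{section}\textbf{\S\thesection\ #1.}\quad}
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1.}\ }
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{statement}{\par\medskip\noindent\refstepcounter{equation}\textbf{\theequation.}\ \itshape}{\par\medskip}
\newcommand{\claim}[2]{\par\medskip\noindent(#1)\ \emph{#2}\par\medskip}
\newcommand{\sref}[1]{\textbf{\ref{#1}}}
\newcommand{\pf}{\noindent\textsl{Proof.}\ }
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\inQED}{\hfill$\square$\par\medskip}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\inn}{int}

\begin{document}

\begin{center}
{\Large\textsc{Completing $K_{2,3}$ to a subdivided $K_5$ in apex graphs}}
\end{center}
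\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract.}
Aigner-Horev proved that every $5$-connected nonplanar apex graph with a $K_{2,3}$ subgraph contains a subdivided $K_5$. His proof, like the later ones, rests on the theorem of Ma and Yu about graphs containing $K_4^-$. We give a short proof that avoids this theorem. It needs only Menger's theorem, Dirac's theorem on circuits through three vertices, and textbook facts about plane graphs.

\head{Preamble}
Graphs are finite and simple, and undefined terms follow~\cite{diestel}. We write $TK_5$ for a subdivision of $K_5$; its \emph{branch} vertices are the five of degree $4$. The graph $K_4^-$ is $K_4$ minus an edge. A graph is \emph{apex} if deleting some vertex makes it planar.\par}

\sect{Introduction}
Kelmans and Seymour conjectured in the 1970s that every $5$-connected nonplanar graph contains a $TK_5$. The first major step was the following result, whose proof occupies two papers.

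\begin{statement}\label{mayu}
\textup{\textbf{(Ma--Yu~\cite{MaYu1,MaYu2})}}\\
Every $5$-connected nonplanar graph with a $K_4^-$ subgraph contains a $TK_5$.
\end{statement}

\noindent Our subject is the corresponding statement for $K_{2,3}$ in apex graphs.

\begin{statement}\label{main}
\textup{\textbf{(Aigner-Horev~\cite{AH})}}\\
Every $5$-connected nonplanar apex graph with a $K_{2,3}$ subgraph contains a $TK_5$.
\end{statement}

The proof in~\cite{AH} combines \sref{mayu} with a theorem on $5$-separations having a planar side~\cite{MaYu1}, the Watkins--Mesner theorem~\cite{WM}, and Yu's characterization of rooted subdivisions of $K_4$ in planar graphs~\cite{Yu}. More general results are now known. The whole apex case of the conjecture follows from \sref{mayu} by discharging, as shown by Aigner-Horev and Krakovski~\cite{AHK}, by Ma, Thomas and Yu, and by Kawarabayashi (see~\cite{KMY,HWY}). Kawarabayashi, Ma and Yu~\cite{KMY} removed the apex hypothesis from \sref{main}, and He, Wang and Yu~\cite{HWY} proved the conjecture itself. To our knowledge every existing proof of \sref{main} invokes \sref{mayu}. In particular, the discharging arguments are short because they stop once a $K_4^-$ is found.

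We prove \sref{main} directly, using none of these results. Only the proof is new, and it does not cover apex graphs without a $K_{2,3}$. It has three parts.

\step{I.} Four easy constructions reduce \sref{main} to the following.

\begin{statement}\label{face}
Let $G$ be $5$-connected, and let $G-a$ be a plane graph with a facial $4$-circuit $x_1y_1x_2y_2$ such that $x_1$ and $x_2$ are adjacent to $a$. Then $G$ contains a $TK_5$.
\end{statement}

\noindent A facial $4$-circuit arises in~\cite{AH} as well, where it is obtained from Yu's characterization.

\step{II.} To prove \sref{face}, we try to complete the $K_{2,3}$ by an $x_1x_2$-path and a circuit through $y_1$, $a$ and one vertex of that path. This is the construction (F.2) of~\cite{AH}. There the path is chosen by a general lemma on nonseparating paths. Here it is simply the path that runs around the faces at $y_2$, and we show that the only possible obstruction is a single vertex, which we call a gate.

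\step{III.} A gate either yields a $TK_5$ from the wheel around $x_1$ or $x_2$, or lies in a very restricted position. Building a $TK_5$ from a facial wheel, a $3$-fan and the apex vertex is the construction of~\cite{AHK} (see also~\cite{KMY}); facial wheels were used earlier in~\cite{MaYu1}. Finally we exchange the roles of $y_1$ and $y_2$. The two gates so obtained, together with $x_1$ and $x_2$, disconnect $G$.

\head{Organization}
We collect the tools in \S\ref{pre}, prove \sref{face} in \S\ref{sec-face}, and deduce \sref{main} in \S\ref{sec-main}.

\sect{Preliminaries}\label{pre}
From now on $G$ is $5$-connected, $a$ is a vertex of $G$, and $H=G-a$ is drawn in the sphere. Let $A$ be the set of neighbors of $a$. Thus $H$ is $4$-connected and $|A|\ge5$.

\head{Subgraphs}
We identify a subgraph with its vertex set when convenient, and call a vertex set \emph{connected} if it induces a connected subgraph. If $L$ is connected, $t\in L$, and $D$ is a component of $L-t$, then $L\sm D$ is connected. For $X\subseteq V(H)$, let $N(X)$ be the set of vertices of $H-X$ with a neighbor in $X$. If $X$ misses $A$, then $N(X)$ separates $X$ from $a$ in $G$. Hence
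\begin{equation}\label{five}
|N(X)|\ge5\quad\text{for every nonempty }X\subseteq V(H)\sm A.
\end{equation}

\head{Paths and fans}
The set of inner vertices of a path $P$ is $\inn P$. For $x,y\in P$, the vertices of $P$ strictly between $x$ and $y$ form the set $(xPy)$. For $x\notin Y$, an \emph{$(x,Y)$-path} runs from $x$ to $Y$ and meets $Y$ only in its last vertex. An \emph{$(x,Y)$-$k$-fan} consists of $k$ such paths, disjoint except for $x$. By Menger's theorem, such a fan exists in a $k$-connected graph whenever $|Y|\ge k$. We also need the simplest case of a lemma of Perfect~\cite{Perfect}.

\begin{statement}\label{perfect}
In any graph, suppose that no vertex other than $x$ meets all $(x,Y)$-paths, and let $Q$ be an $(x,Y)$-path ending in $q$. Then some $(x,Y)$-$2$-fan has a path ending in $q$.
\end{statement}

\pf Menger's theorem gives an $(x,Y)$-$2$-fan. Follow $Q$ backwards from $q$ until it first meets a path of the fan, and reroute that path from there along $Q$ to $q$.\QED

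\head{Rims}
The facial circuits of a $3$-connected plane graph are induced and nonseparating (Tutte; see~\cite[\S4.2]{diestel}). For $u\in V(H)$ the graph $H-u$ is $3$-connected. The circuit $C_u$ bounding its face that contains $u$ is the \emph{rim} of $u$. It consists of the vertices other than $u$ that share a face of $H$ with $u$, so it contains $N(u)$. Put $B_u=V(H-u)\sm C_u$.

\begin{statement}\label{rim}
For every $u\in V(H)$:\\
\textup{(a)} $C_u$ is induced, $B_u$ is connected, and every vertex of $C_u$ has a neighbor in $B_u$;\\
\textup{(b)} no two disjoint paths with interiors in $B_u$ have their ends alternating on $C_u$;\\
\textup{(c)} if $X,Y\subseteq V(H-u)$ are disjoint and connected, then $N(X)\cap N(Y)$ contains at most two vertices of $C_u$.
\end{statement}

\pf Part (a) follows from Tutte's result, since all degrees in $H$ are at least $4$. Joining $u$ to every vertex of $C_u$ keeps the graph planar. In this graph, a failure of (b) would give a $TK_5$, and a failure of (c) would give a $K_{3,3}$ minor.\QED

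\sect{Proof of \sref{face}}\label{sec-face}
Let $F=x_1y_1x_2y_2$ be as in \sref{face}, and suppose that $G$ contains no $TK_5$. Put $A'=A\sm F$, which is nonempty.

If $y_1\in A$, take $v\in A'$ and a $(v,F)$-$4$-fan in $H$. Its paths to $x_1,y_1,x_2$, the circuit $F$, and four edges at $a$ form a $TK_5$ with branch vertices $a,v,x_1,y_1,x_2$. The same applies to $y_2$. So
\[
y_1,y_2\notin A\qquad\text{and}\qquad |A'|\ge3 .
\]

For $u\in F$, let $u^*$ be the vertex opposite $u$ on $F$. The path $F-u$ is part of $C_u$. Put
\[
P_u=C_u-u^*,\qquad L_u=B_u\cup\{u^*\}.
\]
Then $V(H)$ is partitioned into $\{u\}$, $P_u$ and $L_u$. The path $P_u$ is induced and joins the two neighbors of $u$ on $F$. It contains $N(u)$, because $F$ is induced. The set $L_u$ is connected, by \sref{rim}(a). We record two consequences of planarity.

\begin{statement}\label{split}
Let $u\in F$, and let $L_u$ be partitioned into connected sets $D$ and $E$ with $u^*\in D$. If $x,y\in P_u$ both have neighbors in $E$, then $D$ has no neighbor in $(xP_uy)$. Consequently $N\big((xP_uy)\big)\subseteq E\cup\{x,y,u\}$.
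\end{statement}

\pf A path from $u^*$ through $D$ to $(xP_uy)$ and a path from $x$ through $E$ to $y$ would contradict \sref{rim}(b).\QED

\begin{statement}\label{apart}
$\inn P_{y_1}\subseteq L_{y_2}$ and $\inn P_{y_2}\subseteq L_{y_1}$.
\end{statement}

\pf Otherwise some $z\notin F$ lies on both paths, and so shares a face with $y_1$ and a face with $y_2$. Through these faces and the face bounded by $F$ we can draw a simple closed curve that meets $H$ only in $y_1,z,y_2$ and separates $x_1$ from $x_2$. But $H$ is $4$-connected.\QED

\head{Definition}
Let $t\in L_{y_2}-y_1$, and let $D$ be the component of $L_{y_2}-t$ containing $y_1$. We call $t$ a \emph{gate for $y_1$}, with \emph{cell} $D$, if $D$ has no vertex in $A$ and no neighbor in $A\cap\inn P_{y_2}$. Gates for $y_2$ are defined by exchanging $y_1$ and $y_2$.

\head{Outline}
We prove the following two claims. By symmetry, they also hold with $y_1$ and $y_2$ exchanged.

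\claim{\sref{face}.A}{If $A$ meets $L_{y_2}$, then there is a gate for $y_1$.}
\claim{\sref{face}.B}{If $t$ is a gate for $y_1$ with cell $D$, then $\inn P_{y_1}\subseteq D\cup\{t\}$.}

\step{Proof that \textnormal{(\sref{face}.A)} and \textnormal{(\sref{face}.B)} imply \sref{face}.}
If $A'$ misses $L_{y_2}$, then $A'\subseteq\inn P_{y_2}\subseteq L_{y_1}$ by \sref{apart}. So by symmetry we may assume that $A$ meets $L_{y_2}$. Then $y_1$ has a gate $t_1$ with cell $D_1$, and $\inn P_{y_1}\subseteq D_1\cup\{t_1\}$. As $D_1$ misses $A$, at most one vertex of $A'$ lies on $P_{y_1}$, so $A$ meets $L_{y_1}$. Hence $y_2$ has a gate $t_2$ with cell $D_2$, and $\inn P_{y_2}\subseteq D_2\cup\{t_2\}$.

Now $N(D_1)\subseteq P_{y_2}\cup\{t_1\}$ and $N(D_2)\subseteq P_{y_1}\cup\{t_2\}$. Therefore
\[
N(D_1\cup D_2)\subseteq\{x_1,x_2,t_1,t_2\}.
\]
Since $D_1\cup D_2$ misses $A$, this contradicts \eqref{five}.\QED

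\head{Proofs}
In both proofs $L=L_{y_2}$, and $P=P_{y_2}$ is directed from $x_1$ to $x_2$.

\step{Proof of \textnormal{(\sref{face}.A)}.}
Suppose that $A$ meets $L$ and that $y_1$ has no gate. For $r\in\inn P$ put $G_r=G[L\cup\{a,r\}]$. Then
\begin{equation}\label{nocircuit}
\text{no $G_r$ has a circuit through $y_1$, $a$ and $r$.}
\end{equation}
Indeed, take such a circuit together with $P$, the path $x_1y_2x_2$, and the four edges between $\{x_1,x_2\}$ and $\{y_1,a\}$. This is a $TK_5$ with branch vertices $x_1,x_2,y_1,a,r$.

Suppose first that $A$ meets $\inn P$. Add to $G[L\cup\{a\}]$ a new vertex $b$, adjacent to those vertices of $L$ that have a neighbor in $A\cap\inn P$. Both $a$ and $b$ have neighbors in the connected set $L$. So a vertex other than $y_1$ meeting all $(y_1,\{a,b\})$-paths would lie in $L$, and it would be a gate. Hence there is a $(y_1,\{a,b\})$-$2$-fan. Replacing $b$ by a suitable $r\in A\cap\inn P$ and adding the edge $ar$, we contradict \eqref{nocircuit}.

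So $A$ misses $\inn P$. A vertex separating $y_1$ from $a$ in $G[L\cup\{a\}]$ would now be a gate. This graph therefore has a circuit $\Gamma$ through the nonadjacent vertices $y_1$ and $a$. Let $\Gamma_1$ and $\Gamma_2$ be the two $y_1a$-paths in $\Gamma$. The following hold for every $r\in\inn P$.

\claim{\sref{face}.A.1}{In $G_r$, no $(r,\Gamma)$-$2$-fan has both ends on $\Gamma_1$ or both ends on $\Gamma_2$.}

\pf Substituting the fan for the subpath of $\Gamma_1$ or $\Gamma_2$ between its ends would contradict \eqref{nocircuit}.\inQED

\claim{\sref{face}.A.2}{In $G_r$, no vertex other than $r$ meets all $(r,\Gamma)$-paths.}

\pf Suppose that $t$ does. Since $r$ is joined to $y_1$ through $L$, we have $t\in L$. By \eqref{five}, $r$ has at least five neighbors in $H$, and so at least two in $L$. Thus $r$ has a neighbor in a component $E$ of $L-t$. By the choice of $t$, the set $E$ misses both $\Gamma$ and $A$. In particular, the connected set $L\sm E$ contains $y_1$. Let $x$ and $y$ be the first and last vertices of $P$ with a neighbor in $E$. By \sref{split}, all neighbors of $E\cup(xPy)$ lie in $\{t,x,y,y_2\}$. This contradicts \eqref{five}.\inQED

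The graph $G-\{x_1,x_2\}$ is $3$-connected, so it has a $(y_2,\Gamma)$-$3$-fan. Each path of this fan meets $\inn P$; keep only its part from its last vertex on $P$ onwards. Two of the three resulting paths end on the same $\Gamma_k$, say on $\Gamma_1$. Thus there are disjoint paths $Q\subseteq G_r$ from $r$ to $q$ and $Q'\subseteq G_{r'}$ from $r'$ to $q'$, where $r,r'\in\inn P$ and $q,q'\in\Gamma_1$, each meeting $\Gamma$ only in its last vertex.

By (\sref{face}.A.2) and \sref{perfect}, $G_r$ has a $2$-fan $\{R_1,R_2\}$ from $r$ to $\Gamma\cup(Q'-r')$ in which $R_1$ ends in $q$. If $R_2$ ended on $Q'$, then prolonging it along $Q'$ to $q'$ would contradict (\sref{face}.A.1). So $\{R_1,R_2\}$ is an $(r,\Gamma)$-$2$-fan disjoint from $Q'$. By (\sref{face}.A.1), $R_2$ ends in $\inn\Gamma_2$ and $q\in\inn\Gamma_1$.

In the same way, $G_{r'}$ has a $2$-fan $\{R_1',R_2'\}$ from $r'$ to $(\Gamma\cup R_1\cup R_2)-r$ in which $R_1'$ ends in $q'$. Prolonging $R_2'$ along $R_1$ or $R_2$, if it ends there, gives an $(r',\Gamma)$-$2$-fan. So by (\sref{face}.A.1), $R_2'$ ends on $R_2$ or in $\inn\Gamma_2$, and $q'\in\inn\Gamma_1$.

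It follows that the two sets
\[
\inn\Gamma_k\cup(R_k-r)\cup(R_k'-r')\qquad(k=1,2)
\]
are disjoint connected subsets of $B_{y_2}$. Each is adjacent to the three vertices $y_1,r,r'$ of $C_{y_2}$, contrary to \sref{rim}(c).\QED

\step{Proof of \textnormal{(\sref{face}.B)}.}
The set $E=L\sm D$ is connected and contains $t$. It suffices to show that neither $x_1$ nor $x_2$ has a neighbor in $E$. For then $\inn P_{y_1}$, which is a path in $L$ by \sref{apart}, has both ends in $D$, and each of its vertices other than $t$ is joined to one of these ends in $L-t$.

Suppose then, by symmetry, that $x_2$ has a neighbor in $E$. We shall use the rim of $x_1$ to reach a contradiction.

\step{(a)} \emph{A separation.}
Let $p$ be the first vertex of $P$ with a neighbor in $E$, and put
\[
X=D\cup(x_1Pp),\qquad S=\{x_2,y_2,p,t\}.
\]
Every vertex of $(x_1Pp)$ has a neighbor in $L$, and hence in $D$. So $X$ is connected and, as $t$ is a gate, $X$ misses $A$. By \sref{split}, $D$ has no neighbor in $(pPx_2)$, so $N(X)\subseteq S\cup\{x_1\}$. By \eqref{five}, $N(X)$ consists of the five distinct vertices $x_1,x_2,y_2,p,t$.

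In particular $p\ne x_1$, so $x_1$ has no neighbor in $E$, and $X\cup\{x_1\}$ is a component of $H-S$. As $|A'|\ge3$, some $v\in A'$ lies in another component $O$. Every component of $H-S$ is adjacent to all of $S$, since $H$ is $4$-connected. By planarity there is no third component.

\step{(b)} \emph{The rim of $x_1$.}
Write $B=B_{x_1}$, and direct $P'=P_{x_1}$ from $y_1$ to $y_2$. Both $X$ and $O$ are adjacent to all of $S$, and $x_2,y_2\in C_{x_1}$. So $p,t\notin C_{x_1}$, by \sref{rim}(c). The path $P'$ starts in $X$ and avoids $x_1,x_2,p,t$, whence $P'-y_2\subseteq X$. Therefore
\[
O\cup\{p,t\}\ \subseteq\ B\ \subseteq\ O\cup\{p,t\}\cup X .
\]
Put $Z=N(x_1)\sm\{y_2\}$ and $J=H[(B\sm O)\cup Z]$. Then $y_1\in Z\subseteq P'-y_2$ and $|Z|\ge3$.

Suppose that $J$ has two disjoint paths from $\{p,t\}$ to $Z$, each meeting $Z$ only in its last vertex. A $(v,S)$-$4$-fan in $H$ lies in $O\cup S$. Its paths to $y_2,p,t$, extended by these two paths, form a $(v,C_{x_1})$-$3$-fan ending in three neighbors of $x_1$. Together with $C_{x_1}$, three edges at $x_1$, and the path $x_1av$, this fan forms a $TK_5$. So by Menger's theorem some vertex $s$ of $J$ meets all paths of $J$ from $\{p,t\}$ to $Z$.

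\step{(c)} \emph{A set with four neighbors.}
Let $D'$ be the component of $B-s$ containing $O$, and put $E'=B\sm D'$. Note that $\{p,t\}\sm\{s\}\subseteq D'$. No vertex of $Z\sm\{s\}$ has a neighbor in $D'$, since a path from $O$ through $D'$ to such a vertex would end with a path of $J-s$ from $\{p,t\}$ to $Z$. But every vertex of $Z$ has a neighbor in $B$, so $E'\neq\emptyset$. As $B$ is connected, it follows that $s\in E'$ and that $E'$ is connected. Thus $s\notin Z$, and every vertex of $Z$ has a neighbor in $E'$ and none in $D'$.

Let $z$ be the last vertex of $P'$ with a neighbor in $E'$; then $z\ne y_1$. Put
\[
Y=(E'-s)\cup\{y_1\}\cup(y_1P'z).
\]
Since $x_2$ has a neighbor in $O$, the sets $D'\cup\{x_2\}$ and $E'$ partition $L_{x_1}$ as in \sref{split}. By \sref{split}, the choice of $z$, and the fact that $y_1$ has no neighbor in $D'$,
\[
N(Y)\subseteq\{s,z,x_1,x_2\}.
\]
But $Y\subseteq X$ by \textbf{(b)}, so $Y$ misses $A$. This contradicts \eqref{five}.\QED

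\sect{Apex graphs containing $\boldsymbol{K_{2,3}}$}\label{sec-main}
We now prove \sref{main}. Let $G$, $a$, $H$ and $A$ be as in \S\ref{pre}. Suppose that $G$ contains no $TK_5$ but has a subgraph $K\cong K_{2,3}$, with sides $\{x_1,x_2\}$ and $\{y_1,y_2,y_3\}$.

Any three vertices of a $3$-connected graph lie on a circuit (Dirac~\cite{Dirac}). So $G-\{x_1,x_2\}$ has a circuit through $y_1,y_2,y_3$. With $K$ and an edge $x_1x_2$ this circuit would form a $TK_5$. Hence
\begin{equation}\label{nonadj}
x_1x_2\notin E(G).
\end{equation}

The neighbors in $H$ of a vertex $u$ are cyclically ordered by the drawing, and they appear on $C_u$ in this order. There are at least four of them, so any three include two that are not consecutive.

\claim{\sref{main}.A}{Any two neighbors of $u\in V(H)$ that lie in $A$ are consecutive.}

\pf Otherwise $u$ has neighbors $z_1,z_2,z_3,z_4$, in this order on $C_u$, with $z_1,z_3\in A$. Take $C_u$, the four edges $uz_i$, the path $z_1az_3$, and a $z_2z_4$-path through $B_u$. These form a $TK_5$.\inQED

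\claim{\sref{main}.B}{No $4$-circuit of $H$ has vertices on both of its sides.}

\pf Suppose that $C$ does. By \eqref{five}, there are $v,v'\in A$ on opposite sides of $C$. In $H$ take a $(v,C)$-$4$-fan and a $(v',C)$-$4$-fan; they meet only on $C$. Their paths to three fixed vertices of $C$, the circuit $C$, and the path $vav'$ form a $TK_5$.\inQED

\step{Proof of \sref{main}.}
We distinguish cases by the position of $a$. If $a=x_1$, then $x_2$ has three neighbors in $A$, contrary to (\sref{main}.A). The case $a=x_2$ is symmetric.

If $a\notin K$, we may assume that $y_1$ and $y_2$ are not consecutive around $x_1$. By \eqref{nonadj}, $x_1$ then has a neighbor on each side of the circuit $x_1y_1x_2y_2$, contrary to (\sref{main}.B).

So we may assume that $a=y_3$. Then $F=x_1y_1x_2y_2$ is a circuit of $H$ with $x_1,x_2\in A$. By (\sref{main}.B), one side of $F$ contains no vertex. By \eqref{nonadj}, the only edge that side could contain is $y_1y_2$. But then $x_1$ and $x_2$ would not be consecutive around $y_1$, contrary to (\sref{main}.A). Hence $F$ is facial, and \sref{face} gives a $TK_5$ in $G$, a contradiction.\QED

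\end{document}
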